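# Asymmetric vision cones act as a magnetic field in the non-reciprocal Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-species Ising model with vision-cone couplings and Glauber dynamics, introduced by Garcés and Levis, on the square lattice. Mean-field theory and simulations indicated that cones which break the spin-flip symmetry produce a continuous and a discontinuous phase transition. We prove that neither occurs. For every reciprocal coupling $K\ge0$ and non-reciprocal coupling $\lambda>0$, each stationary state lies between two equilibrium Ising states with coupling $K+\lambda/2$, in fields of the same sign and of order $\lambda$. Hence there is no paramagnetic phase and no reversed phase. The magnetization equals that of the Ising model in field $\lambda$ up to constant factors, uniformly across the critical region. This gives the exact exponents $\beta=1/8$, $\gamma=7/4$ and $\delta=15$ for an irreversible dynamics. The reversed branch is a transient whose lifetime has a logarithm of order $1/\lambda$. For the symmetric cone we prove that non-reciprocity alone creates no order, and that exponential rates give exactly the Ising steady state.

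## 1 Introduction

Effective interactions in living and active matter often fail to obey the action–reaction principle. This can create collective states that have no equilibrium counterpart [1, 2]. A basic question is which features of an ordinary phase transition survive such interactions.

Kinetic Ising models are a natural test. Two species with opposing couplings can oscillate [3], while suitably chosen directed rates leave the Gibbs state stationary [4]. Garcés and Levis [5] proposed a single-species model in which each spin couples more strongly to the neighbours inside a vision cone selected by its own state. They reported two main findings. Cones of unequal size for the two states give a discontinuous transition in addition to a continuous one. Cones of equal size give an exponent $\beta$ that appears to grow with the non-reciprocity.

The second finding was re-examined by Akritidis et al. [6]. Their simulations and one-loop calculation support Ising exponents, in agreement with earlier field theory [7, 8]. To our knowledge the first finding has not been revisited, and no exponent has been derived rigorously for either kind of cone.

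Equilibrium intuition does not settle the matter, because an irreversible dynamics can keep two stable phases under a bias. Toom's model does so [9, 10]. The stability theorem of Crawford and De Roeck [11] covers small perturbations of Glauber dynamics, but it excludes the critical point and the coexistence line.

In this work we prove that unequal cones are comparable to a uniform magnetic field, at all values of the couplings. The main step is an inequality showing that a bias acting on a single local pattern dominates a bias acting everywhere. The strategy of comparing two derivatives by a local modification is due to Aizenman and Grimmett [12]. In continuous time it requires control of the number of flips in a conditioned trajectory. Jahnel and Külske [13] used a related flip-counting argument to bound conditional probabilities.

Section 2 defines the model and isolates its irreversible part. Section 3 treats the stationary states, and Sec. 4 the lifetime of the reversed branch. Section 5 summarizes the results and states what remains open. The longer proofs are in the appendices.

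## 2 Ising models with vision-cone couplings

### 2.1 Lattice model

Spins $\sigma_i=\pm1$ sit on $\mathbb Z^2$, or on an $L\times L$ torus with $L\ge3$. Split the four directions $\{\pm e_x,\pm e_y\}$ into a set $A$, the cone of an up spin, and its complement $B$, the cone of a down spin. At site $i$ put
$$S_A=\sum_{e\in A}\sigma_{i+e},\qquad S_B=\sum_{e\in B}\sigma_{i+e},\qquad S=S_A+S_B .$$
In units of $k_BT$, an up spin feels the field $H_+=KS+\lambda S_A$ and a down spin feels $H_-=KS+\lambda S_B$. Throughout, $K\ge0$ and $\lambda>0$. The Glauber rates of [5], in continuous time, are
$$u=\frac{e^{H_-}}{2\cosh H_-}\quad(-\to+),\qquad v=\frac{e^{-H_+}}{2\cosh H_+}\quad(+\to-).\tag{1}$$

Cones are labelled by $f=|A|/4$. The symmetric cone $f=1/2$ has $A=\{e_x,e_y\}$. The asymmetric cone simulated in [5] has $f=3/4$ and $B=\{-e_y\}$. Reversing all spins exchanges $A$ and $B$, so results for $f=3/4$ and $f=1$ carry over to $f=1/4$ and $f=0$ with the opposite sign.

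### 2.2 The irreversible part of the rates

Set $\tilde K=K+\lambda/2$, so that $\lambda\le2\tilde K$. Then
$$H_\pm=\tilde KS\pm\tfrac{\lambda}{2}(S_A-S_B),\tag{2}$$
and therefore
$$\frac uv=e^{2\tilde KS}R,\qquad R=\frac{\cosh H_+}{\cosh H_-},\qquad H_+^2-H_-^2=2\tilde K\lambda\,(S_A^2-S_B^2).\tag{3}$$
Detailed balance for the Ising model with coupling $\tilde K$ and field $h$ would mean $R=e^{2h}$.

For $f=3/4$ the sum $S_A$ is odd and $S_B^2=1$. For $f=1$ we have $S_B=0$. In both cases Eq. (3) gives
$$R\ge1\quad\text{for every configuration of the neighbours.}\tag{4}$$
However, $R=1$ whenever $S=0$. The ratio $u/v$ therefore does not dominate the Ising ratio at coupling $\tilde K$ in any positive field. This is the obstacle that the proof must overcome.

The dynamics is truly irreversible. For $f=3/4$, start in a sea of down spins, raise $i$, raise $i+e_y$, lower $i$, and lower $i+e_y$. By Eq. (3), the product of the rates around this cycle exceeds the product around the reversed cycle.

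### 2.3 Monotonicity and equilibrium facts

We write $\nu\preceq\nu'$ if $\nu(F)\le\nu'(F)$ for every increasing local observable $F$. Rates are *attractive* if $u$ is non-decreasing and $v$ is non-increasing in each neighbour. The rates (1) are attractive.

We use the standard properties of attractive dynamics [14, Ch. III]. The evolution maps increasing observables to increasing observables. Raising $u$ or lowering $v$ raises the process. Freezing the spins outside a box at $-1$ lowers it, and freezing them at $+1$ raises it.

Let $\mu_{\tilde K,h}$ be the Ising state with weight $\exp(\tilde K\sum_{\langle ij\rangle}\sigma_i\sigma_j+h\sum_i\sigma_i)$. On $\mathbb Z^2$ it is unique for $h>0$ [15]. Denote its magnetization by $m_I(\tilde K,h)$, and put $m_0(\tilde K)=m_I(\tilde K,0^+)$ and $K_c=\frac12\ln(1+\sqrt2)$. The symbol $\asymp$ means that a ratio is bounded away from $0$ and $\infty$. We need four known facts.

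- For $h>0$, $m_I$ is increasing and concave in $h$, and $m_I\ge\tanh h$ [15, 16].
- For $\tilde K>K_c$, $m_0=(1-\sinh^{-4}2\tilde K)^{1/8}$ [17].
- As $h\to0$, $m_I(K_c,h)\asymp h^{1/15}$ [18].
- For $\tilde K<K_c$, $m_I/h\to\chi(\tilde K)$ as $h\to0$, and $\chi\asymp(K_c-\tilde K)^{-7/4}$ near $K_c$ [19].

## 3 Phase behaviour

### 3.1 Cones without spin-flip symmetry

**Theorem 1.** *There is a continuous function $c:(0,\infty)\to(0,1]$ with the following property. Let $f\in\{3/4,1\}$, $K\ge0$ and $\lambda>0$, and write $c=c(\tilde K)$. Every stationary state $\nu$ of the dynamics (1) on $\mathbb Z^2$ satisfies*
$$\mu_{\tilde K,\,c\lambda}\ \preceq\ \nu\ \preceq\ \mu_{\tilde K,\,2\lambda}.\tag{5}$$
*So does every limit point, as $t\to\infty$, of the evolution from any initial state. On every torus, Eq. (5) holds with the Ising measures of that torus and the same $c$.*

**Corollary 2.** *In the setting of Theorem 1, let $m=\nu(\sigma_i)$ for any stationary state on $\mathbb Z^2$ and any site $i$.*

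*(a) $m\ge\max\{\tanh(c\lambda),\,m_0(\tilde K)\}>0$.*

*(b) $c\,m_I(\tilde K,\lambda)\le m\le2\,m_I(\tilde K,\lambda)$.*

*(c) As $\lambda\to0$ at fixed $\tilde K$,*
$$\begin{aligned}
&m\to(1-\sinh^{-4}2\tilde K)^{1/8} &&\text{if }\tilde K>K_c,\\
&m\asymp\lambda^{1/15} &&\text{if }\tilde K=K_c,\\
&c\,\chi\le\liminf m/\lambda\le\limsup m/\lambda\le2\chi &&\text{if }\tilde K<K_c .
\end{aligned}$$

*(d) On the $L\times L$ torus, the stationary probability that $\sum_i\sigma_i\le0$ is at most $(\cosh c\lambda)^{-L^2}$.*

*Proof.* Equation (5) gives $m_I(\tilde K,c\lambda)\le m\le m_I(\tilde K,2\lambda)$. Parts (a) and (c) follow from the facts in Sec. 2.3. Part (b) follows because $m_I$ is concave and non-negative.

For (d), put $M=\sum_i\sigma_i$ and $h=c\lambda$. By Eq. (5), the probability is at most
$$\frac{\langle e^{hM}\mathbf 1_{M\le0}\rangle_0}{\langle e^{hM}\rangle_0},$$
where $\langle\cdot\rangle_0$ is the zero-field Ising average. The numerator is at most $1$. The denominator equals $(\cosh h)^{L^2}\langle\prod_i(1+\sigma_i\tanh h)\rangle_0$, which is at least $(\cosh h)^{L^2}$ by the first Griffiths inequality. ∎

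Part (a) excludes both transitions reported in [5]. The continuous one needs a phase with $m=0$, and the discontinuous one needs a branch with $m\le0$. Garcés and Levis had observed numerically that the continuous transition becomes a crossover at $K=0$. The paramagnetic phase is in fact absent for every $K$.

Since $c$ is continuous, (b) is uniform near $(\tilde K,\lambda)=(K_c,0)$, along any path of approach. Part (c) gives $\beta=1/8$, $\delta=15$ and $\gamma=7/4$, with $\lambda$ in the role of the field.

Equation (3) also shows what mean-field theory misses. It replaces $S_A^2-S_B^2$ by $(|A|^2-|B|^2)m^2$, which vanishes at $m=0$. For independent unbiased spins, the true average is $|A|-|B|>0$.

### 3.2 Proof of Theorem 1

Let $\Lambda$ be a torus, or a square box whose exterior spins are frozen at $-1$. Put $b=1+e^{16\tilde K}$. Since $|H_\pm|\le8\tilde K$, the rates (1) lie in $[1/b,1]$.

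We first place a reversible attractive dynamics below the model.

**Lemma 3.** *For $f\in\{3/4,1\}$ there are attractive nearest-neighbour rates $u_0,v_0\in[1/b,b]$ such that*
$$u_0/v_0=e^{2\tilde KS},\qquad u_0\le u,\qquad v_0\ge v .$$
*When all four neighbours are down, $v_0-v\ge\lambda\tanh4\tilde K$.*

The proof is in Appendix A. The model thus has a definite upward bias on the pattern
$$D_i=\{\sigma_i=+1\text{ and all four neighbours of }i\text{ equal }-1\}.$$

The next lemma shows that a bias on $D_i$ is as effective as a uniform one, up to a constant. Let $\nabla_iF$ be the value of $F$ with $\sigma_i=+1$ minus its value with $\sigma_i=-1$. Let $P_{s,t}F(\xi)=\mathbb E[F(\sigma_t)\mid\sigma_s=\xi]$, where $\sigma_t$ is the configuration at time $t$.

**Lemma 4.** *There is a continuous function $\varepsilon(b)\in(0,1/b]$, defined for $b\ge2$, with the following property. Consider attractive nearest-neighbour rates on $\Lambda$ that lie in $[1/b,b]$ and are piecewise constant in time. For every initial law, every site $i$ and every increasing $F$,*
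$$\mathbb E\big[\mathbf 1_{D_i}(\sigma_{1/2})\,\nabla_iP_{1/2,1}F(\sigma_{1/2})\big]\ \ge\ \varepsilon(b)\,\mathbb E\big[\nabla_iF(\sigma_1)\big].\tag{6}$$

The proof is in Appendix B. The constant depends neither on $\Lambda$ nor on $F$, and reversibility is not assumed.

Now define
$$c=\tfrac14\,\varepsilon(b)\tanh4\tilde K,\qquad h=c\lambda .\tag{7}$$
Let $Y_t$ be the process on $\Lambda$ with rates $(e^{2h}u_0,v_0)$, started from all spins down. It is attractive. It is also reversible for the Ising measure on $\Lambda$ with coupling $\tilde K$ and field $h$.

**Proposition 5.** *Let $X_t$ follow the rates (1) on $\Lambda$ from any initial state, with $f\in\{3/4,1\}$. For every increasing $F$ and every $t\ge1$,*
$$\mathbb E F(X_t)\ge\mathbb EF(Y_{t-1}).$$

*Proof.* We have $h\le\tilde K/(2b)\le1/4$. Hence $e^{2h}-1\le4h$ and $e^{2h}\le2\le b$.

Put $\hat u(s)=u_0$ for $s<1$ and $\hat u(s)=e^{2h}u_0$ for $s\ge1$. For $\theta\in[0,1]$, consider the rates
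$$u_\theta=\theta u+(1-\theta)\hat u(s),\qquad v_\theta=\theta v+(1-\theta)v_0 ,$$
with the initial state of $X$. They are attractive and lie in $[1/b,b]$. The state space is finite, and Duhamel's formula gives
$$\frac{d}{d\theta}\mathbb E_\theta F(\sigma_t)=\sum_i\int_0^t\mathbb E_\theta\big[w_i(s)\,\nabla_iP^\theta_{s,t}F(\sigma_s)\big]\,ds .\tag{8}$$
Here $w_i=u-\hat u$ if spin $i$ is down, and $w_i=v_0-v$ if it is up. By Lemma 3 and $u_0\le1$,
$$w_i(s)\ge\lambda\tanh(4\tilde K)\,\mathbf 1_{D_i}-4h\,\mathbf 1_{s\ge1}.$$

Define
$$I_i(s)=\mathbb E_\theta[\nabla_iP^\theta_{s,t}F(\sigma_s)],\qquad J_i(s)=\mathbb E_\theta[\mathbf 1_{D_i}(\sigma_s)\nabla_iP^\theta_{s,t}F(\sigma_s)].$$
Both integrands are non-negative, because $P^\theta_{s,t}F$ is increasing. Apply Lemma 4 to this function on the interval $[s-1,s]$. It gives $J_i(s-\frac12)\ge\varepsilon I_i(s)$ for $1\le s\le t$. The derivative (8) is therefore at least
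$$\sum_i\Big[\lambda\tanh(4\tilde K)\int_{1/2}^{t-1/2}J_i\,ds-4h\int_1^tI_i\,ds\Big]\ \ge\ \big(\varepsilon\lambda\tanh4\tilde K-4h\big)\sum_i\int_1^tI_i\,ds=0 .$$

At $\theta=1$ the process is $X$. At $\theta=0$ it follows the rates of $Y$ from time $1$ onwards, so it dominates $Y_{t-1}$. ∎

*Proof of Theorem 1.* On a torus, let $t\to\infty$ in Proposition 5 to obtain the lower bound.

On $\mathbb Z^2$, the process dominates the process in any box with exterior $-1$. Letting $t\to\infty$, every limit point dominates the Ising measure of that box in field $h$. As the box grows, these measures converge to $\mu_{\tilde K,h}$.

For the upper bound, Eq. (2) gives $H_\pm\le\tilde KS+2\lambda$. Hence
$$u\le\tfrac12[1+\tanh(\tilde KS+2\lambda)],\qquad v\ge\tfrac12[1-\tanh(\tilde KS+2\lambda)].\tag{9}$$
The model therefore lies below the equilibrium Glauber dynamics in field $2\lambda$. Take the same limits, now with exterior $+1$. ∎

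### 3.3 The symmetric cone

For $f=1/2$ the difference $S_A^2-S_B^2$ takes both signs, so Eq. (4) fails. The model is invariant under $\sigma_i\to-\sigma_{-i}$. Two exact statements are still available.

**Proposition 6.** *(a) Replace the rates (1) by $u=e^{H_-}$ and $v=e^{-H_+}$. For every cone and every $\lambda$, the dynamics is then reversible for the zero-field Ising model with coupling $\tilde K$.*

*(b) Keep the rates (1), with $f=1/2$. If $20K<1-\tanh2\lambda$, the stationary state on $\mathbb Z^2$ is unique and has zero magnetization. At $K=0$, every translation-invariant initial state relaxes as*
$$m(t)=m(0)\,e^{-(1-\tanh2\lambda)t}.$$

Part (a) holds because $u/v=e^{H_++H_-}=e^{2\tilde KS}$. With these rates the critical line is exactly $K+\lambda/2=K_c$, and $\beta=1/8$ at every strength of non-reciprocity. Any static departure from the Ising model must therefore come from the normalization in Eq. (1). A dependence on the choice of rates is also known for driven lattice gases [20].

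Part (b) is proved in Appendix D. It establishes the absence of order at $K=0$, which was seen numerically in [5].

## 4 Lifetime of the reversed branch

The simulations of [5] show a long-lived state with $m<0$ at $f=3/4$. We now determine the order of its lifetime. Start from all spins down. By attractiveness the magnetization $m(t)$ is non-decreasing. Define $\tau=\inf\{t:m(t)\ge0\}$.

**Theorem 7.** *Let $f\in\{3/4,1\}$ and fix $\tilde K>K_c$. There are constants $a_1,a_2>0$, depending only on $\tilde K$, such that on $\mathbb Z^2$*
$$e^{a_1/\lambda}\le\tau\le e^{a_2/\lambda}.\tag{10}$$
*The lower bound holds for all small $\lambda$. The upper bound holds for every $0<\lambda\le2\tilde K$, and also on every torus with $L\ge a_2/\lambda$.*

For the lower bound we use a theorem of Schonmann and Shlosman [21] on equilibrium Glauber dynamics. For each $\tilde K>K_c$ there is $a>0$ such that, in field $h>0$ and starting from all spins down, the magnetization at time $e^{a/h}$ tends to $-m_0$ as $h\to0$. By Eq. (9), our model then has $m(e^{a/(2\lambda)})<0$ for small $\lambda$. So $a_1=a/2$ works.

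The upper bound follows from Proposition 5 and is proved in Appendix C.

The lifetime thus stays bounded as $L\to\infty$, although it is very long at weak non-reciprocity. This is consistent with the hysteresis seen in runs of finite length.

## 5 Discussion and conclusions

We have shown that every asymmetric vision cone on the square lattice acts on the stationary states like a magnetic field of order $\lambda$. The result is non-perturbative and covers the whole $(K,\lambda)$ quadrant. It excludes the paramagnetic and reversed phases, and fixes the equation of state up to constants. It also gives the Ising exponents $\beta$, $\gamma$ and $\delta$ at the point $(K_c,0)$, which is approached through models without detailed balance.

Three limitations remain.

1. The constant $c$ supplied by the proof is far too small to be useful numerically.
2. We have not proved that the stationary state is unique for all couplings. Uniqueness follows from [11] when $\tilde K<K_c$ and $\lambda$ is small. Elsewhere, a transition between two states magnetized in the same direction is not excluded, although both would have to satisfy Eq. (5).
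3. We have not determined $\beta$ for the symmetric cone with Glauber rates. For that case the best evidence remains that of [6].

Lemma 4 uses only attractiveness and bounds on the rates. It should therefore be useful for other irreversible spin models whose bias has a definite sign.

## Appendix A. The reversible reference dynamics

We prove Lemma 3. For a configuration $\eta\in\{\pm1\}^4$ of the neighbours, define
$$v_0(\eta)=\min_{\zeta\le\eta}u(\zeta)\,e^{-2\tilde KS(\zeta)},\qquad u_0(\eta)=e^{2\tilde KS(\eta)}\,v_0(\eta).$$

*Comparison.* Choosing $\zeta=\eta$ gives $u_0\le u$. For $\zeta\le\eta$, Eqs. (3) and (4) give
$$u(\zeta)e^{-2\tilde KS(\zeta)}=R(\zeta)v(\zeta)\ge v(\zeta)\ge v(\eta).$$
Hence $v_0\ge v$.

*Bounds.* Since $S(\eta)\ge S(\zeta)$, we have $1/b\le u_0\le1$. Also $1/b\le v\le v_0\le e^{8\tilde K}\le b$.

*Attractiveness.* The rate $v_0$ is non-increasing by its definition. For $u_0$, take $\eta\le\eta'$ and let $\zeta'\le\eta'$ attain the minimum for $\eta'$. Put $\zeta=\min(\zeta',\eta)$ site by site. Then $u(\zeta)\le u(\zeta')$ and $\eta-\zeta\le\eta'-\zeta'$. Therefore
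$$u_0(\eta)\le u(\zeta)e^{2\tilde K[S(\eta)-S(\zeta)]}\le u(\zeta')e^{2\tilde K[S(\eta')-S(\zeta')]}=u_0(\eta').$$

*Strict bias.* When all neighbours are down, $v_0=Rv$ and $v\ge1/2$. In that case $|H_\pm|=4\tilde K\pm x$ with $x=(|A|-2)\lambda$, and $\lambda\le x\le4\tilde K$. Thus
$$R-1=\frac{2\sinh4\tilde K\,\sinh x}{\cosh(4\tilde K-x)}\ge2\lambda\tanh4\tilde K .$$
This gives $v_0-v\ge\lambda\tanh4\tilde K$. ∎

## Appendix B. A local bias dominates a uniform one

We prove Lemma 4. By linearity we may fix the initial configuration. Let $U$ consist of $i$ and its neighbours in $\Lambda$. Let $G$ be the event that:

- every site of $U$ flips at most once in each half of $[0,1]$;
- $\sigma_{1/2}\in D_i$;
- site $i$ does not flip in the second half.

Steps 1–3 bound the probability of $G$ from below, conditionally on the final spins other than $i$. Step 4 deduces Eq. (6).

**Step 1: conditional densities.** Let $\mathbb Q$ be the law under which the spins flip independently at rate $1$. Let $n_j$ be the number of flips of site $j$ in $[0,1]$, and let $\omega_j(s)$ be its flip rate along the trajectory. Then $d\mathbb P/d\mathbb Q=\prod_j\rho_j$, where
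$$\rho_j=\exp\Big(\int_0^1[1-\omega_j(s)]\,ds\Big)\prod_{s:\ j\text{ flips}}\omega_j(s^-).$$
The factor $\rho_j$ depends only on the paths of $j$ and its neighbours. It satisfies
$$e^{-b}b^{-n_j}\le\rho_j\le e^bb^{n_j}.$$

Fix the values at time $1$ of all spins except $i$. Denote the conditioned laws by $\mathbb P'$ and $\mathbb Q'$. Under $\mathbb Q'$ the sites remain independent. Each $n_j$ is a Poisson variable of mean $1$, possibly conditioned on its parity. Hence
$$\mathbb E_{\mathbb Q'}z^{n_j}\le e^z\qquad(z\ge1).\tag{11}$$

Let $V$ be a single site or the set $U$, and let $\partial V$ be its outer boundary in $\Lambda$. Then $|V|\le5$ and $|V\cup\partial V|\le13$. Write $n$ and $k$ for the total numbers of flips in $V$ and in $\partial V$.

Condition further on all paths outside $V$, which fixes $k$. Under $\mathbb P'$, the paths in $V$ then have density $g=W/\mathbb E_{\mathbb Q'}W$ with respect to $\mathbb Q'$. Here $W=\prod_{j\in V\cup\partial V}\rho_j$, and the expectation is over the paths in $V$. We have
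$$e^{-13b}b^{-n-k}\le W\le e^{13b}b^{n+k}.$$
By Eq. (11), $\mathbb E_{\mathbb Q'}b^n\le e^{5b}$. By Jensen's inequality, $\mathbb E_{\mathbb Q'}b^{-n}\ge e^{-5b}$. Therefore
$$e^{-31b}\,b^{-n-2k}\le g\le e^{31b}\,b^{n+2k}.\tag{12}$$

**Step 2: the conditioning does not force many flips.** Take $V=\{j\}$. By Eqs. (11) and (12),
$$\mathbb E'\big[b^{16n_j}\mid\text{other paths}\big]\le e^{31b+b^{17}}\,b^{2k}.$$
Jensen's inequality gives
$$\mathbb E'[n_j\mid\text{other paths}]\le C+\frac k8,\qquad C=\frac{31b+b^{17}}{16\ln b}.$$

Let $\bar n=\max_j\mathbb E'n_j$. This is finite, because $\Lambda$ is finite, the rates are bounded, and the conditioning event has positive probability. Each site has at most four neighbours, so averaging gives $\bar n\le C+\bar n/2$. Hence $\bar n\le2C$.

**Step 3: the probability of $G$.** Take $V=U$. Its boundary has at most eight sites, so $\mathbb E'k\le16C$. By Markov's inequality, $\mathbb P'(k\le32C)\ge1/2$.

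The event $G$ and the final values together prescribe zero or one flip for each site of $U$ in each half interval. Under $\mathbb Q$ this has probability at least $1/(4e)$ per site. Hence $\mathbb Q'(G)\ge(4e)^{-5}$. On $G$ we have $n\le10$, so Eq. (12) gives
$$\mathbb P'(G)\ge\varepsilon_1:=\tfrac12(4e)^{-5}e^{-31b}\,b^{-10-64C}.$$

The function $\nabla_iF$ is non-negative and does not depend on spin $i$. Averaging over the final values, we obtain
$$\mathbb E[\mathbf 1_G\nabla_iF(\sigma_1)]\ge\varepsilon_1\,\mathbb E[\nabla_iF(\sigma_1)].\tag{13}$$

**Step 4: keeping a single discrepancy.** On the event $\sigma_{1/2}\in D_i$, start a second copy $\sigma'$ at time $1/2$ with spin $i$ reversed. Use the basic coupling, which can be generated by sampling $\sigma$ first. Write $\omega$ and $\omega'$ for the flip rates of the two copies at a site.

- Where the copies agree, a flip of $\sigma$ is copied with probability $\min(1,\omega'/\omega)$. In addition, $\sigma'$ flips alone at rate $(\omega'-\omega)_+$.
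- Where they disagree, $\sigma'$ flips on its own at rate $\omega'$.

Attractiveness keeps $\sigma'\le\sigma$. The left side of Eq. (6) is therefore the expectation of the non-negative variable $\mathbf 1_{D_i}(\sigma_{1/2})\,[F(\sigma_1)-F(\sigma'_1)]$.

While the copies differ only at $i$, their rates agree outside $U$. On $G$, spin $i$ of $\sigma$ stays up, and its neighbours flip at most four times in total after time $1/2$. Each of these flips is copied with probability at least $b^{-2}$. Flips of $\sigma'$ alone have total rate at most $5b$.

Given any path of $\sigma$ in $G$, the copies thus differ only at $i$ at time $1$ with probability at least $b^{-8}e^{-5b}$. In that case $F(\sigma_1)-F(\sigma'_1)=\nabla_iF(\sigma_1)$. Together with Eq. (13), this proves Eq. (6) with $\varepsilon=b^{-8}e^{-5b}\varepsilon_1$. This constant is continuous in $b$ and at most $1/b$. ∎

## Appendix C. Upper bound on the lifetime

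We follow the finite-box method of equilibrium nucleation theory [22, 23]. Let $\Lambda$ be an $\ell\times\ell$ box with exterior $-1$, and put $M=\sum_{i\in\Lambda}\sigma_i$ and $h=c\lambda$. Let $\mu$ be the equilibrium measure of $Y$. Translation invariance, attractiveness and Proposition 5 give
$$m(t+1)\ge\ell^{-2}\,\mathbb E\,M(Y_t).\tag{14}$$
This holds on $\mathbb Z^2$ and on every torus with $L>\ell$.

**Equilibrium magnetization.** Let $Z^\pm(h)$ be the partition functions with exterior $\pm1$. There are $4\ell$ boundary bonds, so $Z^-(h)\ge e^{-8\tilde K\ell}Z^+(h)$. Also $Z^-(0)=Z^+(0)$.

At zero field with exterior $+1$, every spin has mean at least $m_0$. Jensen's inequality then gives $Z^+(h)\ge Z^+(0)\,e^{hm_0\ell^2}$. By convexity of $\ln Z^-$,
$$h\,\mu(M)\ge\ln\frac{Z^-(h)}{Z^-(0)}\ge hm_0\ell^2-8\tilde K\ell .$$
Choose $\ell=\lceil16\tilde K/(hm_0)\rceil$. Then $\ell^{-2}\mu(M)\ge m_0/2$.

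**Spectral gap.** Number the sites row by row. Given two configurations $\xi,\xi'$, exchange their first $j$ spins to obtain $\xi^j,\xi'^j$. This is a bijection of pairs, and it preserves the field and boundary terms of the total energy. At most $\ell+1$ bonds cross the cut, so
$$\mu(\xi)\mu(\xi')\le e^{4\tilde K(\ell+1)}\mu(\xi^j)\mu(\xi'^j).$$
By the Cauchy–Schwarz inequality, $[F(\xi)-F(\xi')]^2\le\ell^2\sum_j[\nabla_jF(\xi^j)]^2$ for every $F$. Hence
$$\operatorname{Var}_\mu F\le\tfrac12\,\ell^2e^{4\tilde K(\ell+1)}\sum_j\mu\big[(\nabla_jF)^2\big].$$
The rates of $Y$ are at least $1/b$, so its Dirichlet form is at least $(2b)^{-1}\sum_j\mu[(\nabla_jF)^2]$. Its spectral gap is therefore at least
$$\Gamma=\frac{e^{-4\tilde K(\ell+1)}}{b\,\ell^2}.$$

**Relaxation.** The all-down state has probability $p\ge(2e^{2h})^{-\ell^2}\ge e^{-2\ell^2}$ under $\mu$. Thus
$$\ell^{-2}\,|\mathbb E M(Y_t)-\mu(M)|\le p^{-1/2}e^{-\Gamma t}\le e^{\ell^2-\Gamma t}.$$
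Equation (14) now gives
$$\tau\le1+\frac{\ell^2+\ln(2/m_0)}{\Gamma}.$$
At fixed $\tilde K$ and for $\lambda\le2\tilde K$, the side $\ell$ is at most a constant times $1/\lambda$. This proves the upper bound in Eq. (10). ∎

## Appendix D. The symmetric cone at weak reciprocal coupling

We prove Proposition 6(b). The rates (1) give
$$\frac{d\langle\sigma_i\rangle}{dt}=-\langle\sigma_i\rangle+\langle\tanh H_{\sigma_i}\rangle .$$
For $f=1/2$, both $S_A$ and $S_B$ lie in $\{0,\pm2\}$. Therefore
$$\tanh H_{\sigma_i}=\frac{\tanh2\lambda}{4}\big[(1+\sigma_i)S_A+(1-\sigma_i)S_B\big]+r_i ,$$
where $r_i$ depends on five spins and $|r_i|\le4K$.

In a translation-invariant state, $\langle\sigma_iS_A\rangle=\langle\sigma_iS_B\rangle$. Hence
$$\dot m=-(1-\tanh2\lambda)\,m+\langle r_i\rangle .$$
At $K=0$ the last term vanishes, which gives the stated solution.

For $K>0$, couple monotonically the evolutions from all spins up and all spins down. Let $\Delta(t)$ be the difference of their magnetizations. They disagree at a given site with probability $\Delta/2$. Their averages of $r_i$ thus differ by at most $8K\cdot5\cdot\Delta/2=20K\Delta$, and
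$$\dot\Delta\le-(1-\tanh2\lambda-20K)\,\Delta .$$
Under the stated condition, $\Delta\to0$. Every evolution lies between these two, so the stationary state is unique. Its magnetization vanishes by the symmetry $\sigma_i\to-\sigma_{-i}$. ∎
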